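\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\om}{\omega}
\newcommand{\ep}{\epsilon}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}
\newcommand{\eop}{\hfill$\Box$\medskip}

\title{A short proof of diffusive relaxation\\ for the phonon Boltzmann equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bricmont and Kupiainen proved that small localized perturbations of equilibrium
for the four-phonon Boltzmann equation in dimension $d\geq2$ relax diffusively,
with currents given by Fourier's law. We give a short self-contained proof, with
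the same hypotheses, norms and rates. One integrability lemma controls the
collision term. An energy inequality and Duhamel's formula replace the spectral
analysis of the linearized equation. A few more lines remove the logarithm from
the error terms in dimension two.
\end{abstract}

\section{Introduction}

Heat in an insulating crystal is carried by lattice vibrations. When the
anharmonic forces are weak, these vibrations behave like a gas of phonons, whose
collisions should make a local excess of energy spread according to the heat
equation.

For oscillators on $\mathbb Z^d$ with a small quartic on-site potential, the
formal kinetic limit \cite{S1} describes this gas by a density $W(x,k,t)$, with
position $x\in\RR^d$ and momentum $k\in\TT^d=\RR^d/2\pi\mathbb Z^d$. It evolves by
\begin{equation}\label{BE}
\dot W+\frac1{2\pi}\nabla\om(k)\cdot\nabla_xW=\CC(W),
\end{equation}
\begin{align}
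\CC(W)(k)=\frac{9\pi}4\int&\frac{dk_1dk_2dk_3}{\om_0\om_1\om_2\om_3}\,
\delta(\om_0+\om_1-\om_2-\om_3)\,\delta(k_0+k_1-k_2-k_3)\nonumber\\
&\times\big[W_1W_2W_3+W_0W_2W_3-W_0W_1W_2-W_0W_1W_3\big].\label{coll}
\end{align}
Here $\om$ is the dispersion relation, $k_0=k$, $\om_i=\om(k_i)$ and
$W_i=W(x,k_i,t)$. The function $\om^{-1}$ is a stationary solution, and collisions
conserve the energy and the number of phonons.

The main theorem of Bricmont and Kupiainen \cite{BK}, which is Theorem 1 in
Section 3, says that a small localized perturbation of $\om^{-1}$ relaxes
diffusively. To leading order the two conserved densities solve a heat equation,
and their gradients determine the rest of the solution. The proof in \cite{BK}
has three parts. First, the linearized collision term is studied through
H\"older estimates on its singular kernel and Spohn's classification of
collisional invariants \cite{S2}. Second, the linearized equation is analyzed
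spectrally. This takes analytic perturbation theory at small wave numbers, another
argument at large ones, contour integrals, and a block expansion of the semigroup.
Third, a fixed point argument handles the nonlinearity.

We keep the third part and replace the other two. For the collision term, we show
that smoothing the energy delta function gives kernels that converge in $L^1$.
By Vitali's theorem this needs only a bound on their size. The collisional
invariants are then found in a few lines. For the linearized equation, one energy
inequality gives decay at all wave numbers, and two uses of Duhamel's formula give
better decay for data orthogonal to the conserved modes. The expected asymptotic
profile solves the linearized equation up to a source of just this kind, so these
bounds also give the asymptotics. No eigenvalue expansion is needed, and we use no
result of \cite{BK} or \cite{S2}. We do not discuss the second theorem of
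\cite{BK}, on the hydrodynamic limit.

Most of the tools are known in other settings. The modified energy is Kawashima's
compensating function \cite{K}, in the form familiar from hypocoercivity
\cite{Du,DMS,BDMMS}. Passing from $L^2$ to the sup norm through the collision
frequency is classical for gases \cite{U,G}. So is comparison with a
Chapman--Enskog approximation \cite{KMN}; see also \cite{BHN}. Lukkarinen, Mei and
Spohn \cite{LMS} define lattice collision measures by smoothing the delta
function, under a hypothesis that they verify for $d\geq3$. From \cite{BK} we take
the norms, the convolution estimate, and the reduction of the kernel to integrals
with a logarithmic singularity. The closest recent work that we know is by
Menegaki and Xiang \cite{MX}. They treat the one-dimensional FPUT equation, which
has no spectral gap, by spectral analysis at small wave numbers and a modified
energy at the others. See \cite{GLM} for a review of the one-dimensional theory.

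\section{The collision term}

As in \cite{BK}, we assume throughout that $d\geq2$ and
\begin{equation}\label{om}
\om(k)=2\sum_{j=1}^d(1-\cos k^j)+r,\qquad r>0.
\end{equation}
Upper indices denote components, and tori have total measure one. Let $\CB$ be the
space of continuous complex functions on $\TT^d$. We write $\|\cdot\|$ for the sup
norm and for the corresponding operator norm. Let $\CH=L^2(\TT^d,\om^2dk)$, with
scalar product $(\cdot,\cdot)$ and norm $\|\cdot\|_\CH$. Let $P$ be the orthogonal
projection in $\CH$ on
\[
E=\operatorname{span}\{\om^{-1},\om^{-2}\},
\]
and let $Q=1-P$. Both projections are bounded in $\CB$. The positive constants $C$
and $c$ may change from line to line.

A \emph{quadruple} is a point $(k_0,k_1,k_2,k_3)$ with $k_3=k_0+k_1-k_2$. We put
\[
\Delta g=g(k_0)+g(k_1)-g(k_2)-g(k_3),\qquad \Omega=\Delta\om,
\]
and call the quadruple a \emph{collision} if $\Omega=0$. Let $\delta_\ep$ be an
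even continuous probability density supported in $[-\ep,\ep]$. On the quadruples
with $k_0=k$, define the measure
\[
d\mu_k^\ep=\delta_\ep(\Omega)\,dk_1dk_2 .
\]
Its limit as $\ep\to0$ is the meaning of the delta functions in \eqref{coll}.

\head{Proposition 2.1.} (a) {\it There are positive measures $\mu_k$, of uniformly
bounded mass and supported on collisions, such that
$\int F\,d\mu_k^\ep\to\int F\,d\mu_k$ uniformly in $k$ for each continuous
function $F$ of the quadruple. In particular, $\CC$ is a bounded cubic map from
$\CB$ to $\CB$.}

\smallskip\noindent(b) {\it $\CC(\om^{-1})=0$, and $P\CC(W)=0$ for all $W\in\CB$.}

\smallskip\noindent(c) {\it Let $-L$ be the derivative of $\CC$ at $\om^{-1}$.
Then $L=M-K$, where $M$ is multiplication by a strictly positive continuous
function and, for each $\eta>0$,}
\begin{equation}\label{Keta}
\|Kf\|\leq\eta\|f\|+C_\eta\|f\|_\CH,\qquad f\in\CB.
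\end{equation}

\noindent(d) {\it $L$ extends to a bounded self-adjoint operator in $\CH$. Its
kernel is $E$, and $(f,Lf)\geq a\|Qf\|_\CH^2$ for some $a>0$.}

\medskip
The only singular integral that we have to estimate occurs in the following
lemma, which is proved at the end of this section.

\head{Lemma 2.2.} {\it Let $F$ be continuous and $i\in\{1,2,3\}$. The operator
that maps $f$ to the function $k\mapsto\int Ff(k_i)\,d\mu_k^\ep$ has a continuous
integral kernel, and it converges in the operator norm of $\CB$ as $\ep\to0$.}

\head{Proof of Proposition 2.1.} (a) Take $f=1$ in the lemma and use the Riesz
representation theorem. The limit is supported on collisions because
$|\Omega|\leq\ep$ on the support of $\mu_k^\ep$.

Call a collision \emph{regular} if
$\nabla_{k_2}\Omega=\nabla\om(k_3)-\nabla\om(k_2)\neq0$. Near such a point,
$\{\Omega=0\}$ is a smooth hypersurface in the variables $(k_1,k_2)$, and
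$\mu_{k_0}$ has a positive density with respect to its surface measure. Thus
\emph{every regular collision lies in the support of $\mu_{k_0}$.}

\smallskip
(b) The bracket in \eqref{coll} equals $W_0W_1W_2W_3\,\Delta(1/W)$, so
$\CC(\om^{-1})=0$. The measure $dk\,d\mu_k^\ep$, and hence $dk\,d\mu_k$, is
invariant under the exchanges $0\leftrightarrow1$, $2\leftrightarrow3$ and
$(0,1)\leftrightarrow(2,3)$. If $h$ is continuous, even under the first two
exchanges and odd under the third, then for either measure
\begin{equation}\label{sym}
\int dk\,g(k)\int h\,d\mu_k=\frac14\int dk\int h\,\Delta g\,d\mu_k .
\end{equation}
The integrand of \eqref{coll} has these symmetries. Taking $g=1$ and $g=\om$
gives $P\CC(W)=0$.

\smallskip
(c) Since $(\om^{-1}+f)^{-1}=\om-\om^2f+O(f^2)$,
\begin{equation}\label{L}
Lf(k)=\int\Gamma\,\Delta(\om^2f)\,d\mu_k,\qquad
\Gamma=\frac{9\pi}4(\om_0\om_1\om_2\om_3)^{-2}.
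\end{equation}
The term containing $f(k_0)$ is $Mf$, with $M(k)=\om(k)^2\int\Gamma\,d\mu_k$, and
the other three terms define $-Kf$. The function $M$ is continuous by (a). It is
positive because $(k,k_1,k,k_1)$ is a regular collision whenever
$\nabla\om(k_1)\neq\nabla\om(k)$.

Define $K_\ep$ in the same way from $\mu_k^\ep$. By the lemma, $K_\ep$ has a
continuous kernel, so it is bounded from $\CH$ to $\CB$, and $\|K-K_\ep\|\to0$.
This proves \eqref{Keta}.

\smallskip
(d) By \eqref{sym}, $K_\ep$ is symmetric in $\CH$. For a symmetric operator with a
continuous kernel, Schur's test bounds the norm in $\CH$ by the norm in $\CB$.
Hence the compact operators $K_\ep$ converge in $\CH$ as well, and $K$ is compact
and self-adjoint there. Also, for $f\in\CB$,
\begin{equation}\label{form}
(f,Lf)=\frac14\int dk\int\Gamma\,|\Delta(\om^2f)|^2d\mu_k\geq0 .
\end{equation}
So $L=M-K$ is a nonnegative Fredholm operator, and it is bounded below by some
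$a>0$ on the orthogonal complement of its kernel. That kernel contains $E$, by
\eqref{L}.

Conversely, let $f\in\CH$ and $Lf=0$. Then $(M-(K-K_\ep))f=K_\ep f\in\CB$. For
small $\ep$, the operator on the left is inverted by a Neumann series that
converges in both $\CH$ and $\CB$, so $f\in\CB$. Put $g=\om^2f$. The inner
integral in \eqref{form} is continuous in $k$, so it vanishes for all $k$.
Therefore $\Delta g=0$ at every regular collision. We must show that $g$ is a
combination of $1$ and $\om$, and we may assume that $g(0)=0$.

Given $k_2$ and $k_3$, obtain $k_0$ and $k_1$ by exchanging their $j$-th
components. This is a collision, and it is regular for a dense set of pairs
$(k_2,k_3)$. By continuity, $\Delta g=0$ for all pairs. Taking $k_3=0$ and
$j=1,\dots,d$ in turn gives $g(k)=\sum_jg_j(k^j)$, where $g_j$ is the restriction
of $g$ to the $j$-th axis.

Now fix $j\neq l$, and define $\psi_l$ on $[-1,1]$ by
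$\psi_l(\cos x)=g_l(x)+g_l(-x)$. Consider a quadruple whose $j$-th components form
a quadruple $\xi$ in $\TT$, whose $l$-th components are $(y,-y,x,-x)$, and whose
other components vanish. It is a regular collision if $\sin x\neq0$ and
$\Delta\cos(\xi)=2(\cos x-\cos y)$. Hence, for $u,u'\in(-1,1)$,
\begin{equation}\label{cauchy}
\Delta g_j(\xi)=\psi_l(u)-\psi_l(u')\qquad\text{whenever}\qquad
\Delta\cos(\xi)=2(u-u').
\end{equation}
Since $\Delta\cos$ takes every value in $[-4,4]$, the difference
$\psi_l(u)-\psi_l(u')$ depends only on $u-u'$. Being continuous, $\psi_l$ is
affine, say with slope $2\alpha_l$. By \eqref{cauchy}, the function
$h=g_j-\alpha_l\cos$ satisfies $\Delta h(\xi)=0$ whenever $|\Delta\cos(\xi)|<4$.
For $\xi=(x+y,x-y,x,x)$ this says that $h(x+y)+h(x-y)=2h(x)$, provided that
$\cos y\neq-1$. Integration over $y$ shows that $h$ is constant. It follows that
$\alpha_j=\alpha_l$, so $g$ is a combination of $1$ and $\sum_j\cos k^j$.
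\eop

\head{Proof of Lemma 2.2.} Let $\bar\pi=(\pi,\dots,\pi)$. The function
$\om(k)+\om(\bar\pi-k)$ is constant, so the substitution
$(k_1,k_2)\to(\bar\pi-k_2,\bar\pi-k_1)$ preserves $\mu_k^\ep$. So does
$k_2\leftrightarrow k_3$. We may therefore take $i=1$, and the kernel is then
\[
J_\ep(k,k_1)=\int F\,\delta_\ep(\Omega)\,dk_2 .
\]
By compactness of $\TT^d$, it suffices to show that, for each $k_*$, the function
$J_\ep(k,\cdot)$ has a limit in $L^1$ as $(k,\ep)\to(k_*,0)$. By Vitali's theorem,
this follows from almost everywhere convergence and a uniform bound in $L^{4/3}$.

Substitute $k_1=2\sigma-k$ and $k_2=\sigma+\theta$, with $\sigma,\theta\in\TT^d$.
This preserves the measure, and gives $k_3=\sigma-\theta$ and
\[
\Omega=\sum_jA_j\cos\theta^j-B,\qquad A_j=4\cos\sigma^j,\qquad
B=2\sum_j\big(\cos k^j+\cos(2\sigma^j-k^j)\big).
\]
Let $b$ be real and independent of $\sigma^1$, and put $z=e^{i\sigma^1}$. Then
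$z^2(B\pm A_1+b)$ is a polynomial in $z$ of degree four, whose leading coefficient
has modulus one. Thus $|B\pm A_1+b|=\prod_{l=1}^4|z-z_l|$ for some complex numbers
$z_l$. With $\ell(y)=1+\log_+(1/|y|)$, we get
\begin{equation}\label{log}
\int\ell(B\pm A_1+b)^{12}\,d\sigma^1\leq
4^{12}\sup_{\zeta\in\mathbb C}\int\ell(e^{i\sigma^1}-\zeta)^{12}\,d\sigma^1<\infty ,
\end{equation}
uniformly in all the other variables.

\emph{Convergence.} Take $k=k_*$. For almost every $\sigma$, all the $A_j$ are
nonzero and, by \eqref{log}, $B\neq\sum_j\pm A_j$ for every choice of signs. Then
$0$ is a regular value of $k_2\mapsto\Omega$. By the implicit function theorem,
$J_\ep(k,k_1)$ tends to the surface integral
$(2\pi)^{-d}\int_{\Omega=0}F\,|\nabla_{k_2}\Omega|^{-1}dS$ as $(k,\ep)\to(k_*,0)$.

\emph{The bound.} If $\theta^j$ is uniformly distributed, $A_j\cos\theta^j$ has
the density
\[
\pi^{-1}(A_j^2-u^2)^{-1/2}\leq|A_j|^{-1/2}\sum_\pm|u\pm A_j|^{-1/2},
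\qquad |u|<|A_j|\leq4 .
\]
By scaling, $\int_{|u|\leq8}|u|^{-1/2}|u-y|^{-1/2}du\leq C\ell(y)$. So the density
of $A_1\cos\theta^1+A_2\cos\theta^2$ at $y$ is at most
$C|A_1A_2|^{-1/2}\sum_{\pm,\pm}\ell(y\pm A_1\pm A_2)$. Consequently
\[
|J_\ep|\leq C|A_1A_2|^{-1/2}\sum_{\pm,\pm}\int
\ell\Big(B\pm A_1\pm A_2+y-\sum_{j\geq3}A_j\cos\theta^j\Big)\,
\delta_\ep(y)\,dy\prod_{j\geq3}d\theta^j .
\]
The factor $|A_1A_2|^{-1/2}$ is in $L^{3/2}(d\sigma)$. The sum is uniformly
bounded in $L^{12}(d\sigma)$, by \eqref{log} and Minkowski's inequality. Since
$\frac23+\frac1{12}=\frac34$, H\"older's inequality finishes the proof.
\eop

\section{Results}

Write $W=\om^{-1}+\int e^{ip\cdot x}w(p,k,t)\,dp$. In terms of $w$, equation
\eqref{BE} reads
\begin{equation}\label{eq}
\dot w=-Dw+\CN(w),\qquad D=L+iV,\qquad V=\frac1{2\pi}\,p\cdot\nabla\om(k).
\end{equation}
Here $\CN$ collects the quadratic and cubic terms of $\CC$ around $\om^{-1}$, with
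products replaced by convolutions in $p$. By Proposition 2.1(b), $P\CN(w)=0$.
The integral form of \eqref{eq} is
\begin{equation}\label{int}
w(t)=e^{-tD}w(0)+N(w,t),\qquad N(w,t)=\int_0^te^{-(t-s)D}Q\CN(w(s))\,ds .
\end{equation}
Fix $n>d/2$ and set
\[
e(p,t)=(1+(t+1)p^2)^{-n},\qquad \|f\|_t=\sup_p\,e(p,t)^{-1}\|f(p,\cdot)\| .
\]
Let $\CE$ be the Banach space of continuous functions $w(p,k,t)$, $t\geq0$, with
$\|w\|_\CE=\sup_t\|w(t)\|_t<\infty$. Continuity in $t$ is no restriction, since
\eqref{int} forces it. We split $w$ into its slow part $T=Pw$ and its fast part
$v=Qw$.

The reflections and permutations of the coordinates of $k$ commute with $L$ and
fix each element of $E$. Hence $\partial_j\om\,E\subset E^\perp$. Let $L^{-1}$
denote the inverse of $L$ on $E^\perp$. The operator
$P\partial_i\om L^{-1}\partial_j\om P$ vanishes for $i\neq j$, and is independent
of $i$ for $i=j$. Thus
\begin{equation}\label{kappa}
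PVP=0,\qquad PVL^{-1}VP=p^2\kappa,\qquad\text{where}\quad
\kappa=(2\pi)^{-2}P\partial_1\om L^{-1}\partial_1\om P .
\end{equation}
By Proposition 2.1(d), $\kappa$ is positive definite on $E$. The asymptotic
profile is $w_0=T_0+v_0$, with
\[
T_0(p,t)=e^{-tp^2\kappa}\,T(p,0)\,\chi(|p|\leq1),\qquad v_0(p,t)=-iL^{-1}VT_0(p,t).
\]

\head{Theorem 1} (Bricmont and Kupiainen \cite{BK}). {\it There is $\delta>0$ with
the following property. For every continuous $w(0)$ with $\|w(0)\|_0\leq\delta$,
equation \eqref{eq} has exactly one solution $w=T+v$ in $\CE$. For $t\geq1$,
\begin{align}
\|T(t)-T_0(t)\|_t&\leq C(t)\,t^{-1/2}\,\|w(0)\|_0,\label{Tb}\\
\|v(t)-v_0(t)\|_t&\leq C(t)\,t^{-1}\,\|w(0)\|_0,\label{vb}
\end{align}
where $C(t)=C\log(1+t)$ if $d=2$, and $C(t)=C$ if $d>2$.}

\head{Remark.} In $x$ space the two errors are $O(C(t)t^{-(d+1)/2})$ and
$O(C(t)t^{-(d+2)/2})$, uniformly in $x$ and $k$. The current of the slow variables
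is $(2\pi)^{-1}P\nabla\om\,v$. For $v=v_0$ it equals $-ip\,\kappa T_0$, that is,
$-\kappa\nabla_xT_0$. This is Fourier's law.

\medskip
The method also gives a small improvement, which is not needed for Theorem 1.

\head{Corollary 2.} {\it The bounds \eqref{Tb} and \eqref{vb} hold with $C(t)=C$
also when $d=2$.}

\section{Proofs}

We first work at a fixed wave number $p$, with constants that are independent of
$p$ and $t$. Put
\[
q=\min(|p|,1),\qquad \phi_m(t)=q^me^{-cq^2t}+e^{-ct}.
\]
As everywhere, $c$ may decrease from one occurrence to the next. With this
convention, since $q\leq1$,
\begin{equation}\label{conv}
\int_0^t\phi_m(t-s)\,e^{-cs}ds\leq C\phi_m(t),\qquad q\,\phi_m\leq\phi_{m+1}.
\end{equation}

\head{Proposition 4.1.} {\it For all $p$ and all $t\geq0$,
\[
\|e^{-tD}\|\leq Ce^{-cq^2t},\qquad \|e^{-tL}Q\|\leq Ce^{-ct}.
\]
In particular, $L^{-1}Q=\int_0^\infty e^{-tL}Q\,dt$ is bounded in $\CB$.}

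\head{Proof.} We first prove these bounds in $\CH$, where the second is immediate
from Proposition 2.1(d). Let $w=T+v$ solve $\dot w=-Dw$. Then
\[
\frac d{dt}\|w\|_\CH^2\leq-2a\|v\|_\CH^2 .
\]
To obtain dissipation for $T$, consider $G=\re(iVT,w)$. Since $PVP=0$, we have
$\dot T=-iPVv$. Also $\dot w=-iVT-Dv$. Therefore
\[
\dot G=\|PVv\|_\CH^2-\|VT\|_\CH^2-\re(iVT,Dv)
\leq-\tfrac12\|VT\|_\CH^2+C(1+p^2)\|v\|_\CH^2 .
\]
By the symmetries of $E$ and its finite dimension,
$\|VT\|_\CH=(2\pi)^{-1}|p|\,\|\partial_1\om\,T\|_\CH\geq c|p|\,\|T\|_\CH$.
Moreover $|G|\leq C|p|\,\|w\|_\CH^2$. So, for a small $\eta>0$ independent of $p$,
the quantity
\[
H=\|w\|_\CH^2+\frac{\eta\,G}{1+p^2}
\]
lies between $\frac12\|w\|_\CH^2$ and $2\|w\|_\CH^2$, and it satisfies
$\dot H\leq-cq^2H$. This gives the first bound in $\CH$.

We pass to $\CB$. Let $M_0=\min M$. Suppose that $\dot w=-Dw$, $w(0)\in\CB$, and
$\|w(t)\|_\CH\leq Ce^{-\gamma t}\|w(0)\|$ with $0\leq\gamma\leq M_0/4$. Since
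$D=M+iV-K$ and $V$ is real, Duhamel's formula and \eqref{Keta} give
\[
\|w(t)\|\leq e^{-M_0t}\|w(0)\|+\int_0^te^{-M_0(t-s)}
\Big(\frac{M_0}2\|w(s)\|+C\|w(s)\|_\CH\Big)ds .
\]
Thus the finite number $Y=\sup_{s\leq t}e^{\gamma s}\|w(s)\|$ satisfies
$Y\leq\frac23Y+C\|w(0)\|$. Hence $\|w(t)\|\leq Ce^{-\gamma t}\|w(0)\|$. Take
$\gamma=cq^2$ for the first bound. For the second, take $p=0$, $w(0)\in Q\CB$ and
$\gamma=c$.
\eop

Each projection on the fast variables gains a factor $q$. To treat \eqref{Tb} and
\eqref{vb} together, let $Q_1=1$ and $Q_2=Q$.

\head{Proposition 4.2.} {\it For $m=1,2$, all $p$ and all $t\geq0$,}
\[
\|Q_me^{-tD}Q\|\leq C\phi_m(t).
\]

\head{Proof.} For $|p|\geq1$ this is contained in Proposition 4.1. For $|p|\leq1$
we have $\|V\|\leq Cq$. Since $Q$ commutes with $L$, Duhamel's formula gives
\begin{align}
e^{-tD}Q&=e^{-tL}Q-i\int_0^te^{-(t-s)D}\,V\,e^{-sL}Q\,ds,\label{D1}\\
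Qe^{-tD}Q&=e^{-tL}Q-i\int_0^te^{-(t-s)L}Q\,V\,e^{-sD}Q\,ds.\label{D2}
\end{align}
The case $m=1$ follows from \eqref{D1}, Proposition 4.1 and \eqref{conv}.
Inserting it in \eqref{D2} gives the case $m=2$ in the same way.
\eop

\head{Proof of Theorem 1.} We begin with two facts about the weight. For $s\leq t$
we have $e(p,s)\leq(1+(t-s)q^2)^n\,e(p,t)$, and therefore
\begin{equation}\label{weight}
\phi_m(t-s)\,e(p,s)\leq C(1+t-s)^{-m/2}\,e(p,t).
\end{equation}
Next, in the convolution $\int e(p-p',s)e(p',s)\,dp'$, one of $|p'|$ and $|p-p'|$
is at least $|p|/2$. Since $n>d/2$, the convolution is at most
\[
2\cdot4^n\,e(p,s)\int e(p',s)\,dp'=C(1+s)^{-d/2}e(p,s).
\]

\emph{Existence and uniqueness.} Let $\|w\|_\CE,\|w'\|_\CE\leq R$. The last bound
and Proposition 2.1(a) give
\begin{equation}\label{Nlip}
\|\CN(w(s))-\CN(w'(s))\|_s\leq C(R+R^2)(1+s)^{-d/2}\|w(s)-w'(s)\|_s .
\end{equation}
By dominated convergence, $\CN(w)$ and $N(w,\cdot)$ are continuous. By
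Proposition 4.2 and \eqref{weight}, for $m=1,2$,
\begin{equation}\label{NN}
\|Q_m(N(w,t)-N(w',t))\|_t\leq C(R+R^2)\int_0^t
\frac{\|w(s)-w'(s)\|_s\,ds}{(1+t-s)^{m/2}(1+s)^{d/2}} .
\end{equation}
For $0\leq\alpha\leq\beta$,
\begin{equation}\label{time}
\int_0^t\frac{ds}{(1+t-s)^\alpha(1+s)^\beta}\leq
\frac C{(1+t)^\alpha}\int_0^t\frac{ds}{(1+s)^\beta},
\end{equation}
because the part $s>t/2$ of the left side is no larger than the part $s<t/2$. For
$\alpha=m/2$ and $\beta=d/2$, the right side is at most $C(t)(1+t)^{-m/2}$, which
is bounded in $t$.

Taking $m=1$, we see that $N$ has Lipschitz constant $C(R+R^2)$ on the ball of
radius $R$ in $\CE$. Also $N(0,\cdot)=0$, and
$\|e^{-tD}w(0)\|_t\leq C_0\|w(0)\|_0$ by Proposition 4.1 and \eqref{weight}. For
small $\delta$, the right side of \eqref{int} is thus a contraction of the ball of
radius $R=2C_0\|w(0)\|_0$, and its fixed point is a solution. Uniqueness in the
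whole of $\CE$ follows from \eqref{NN} and Gronwall's lemma. Finally, \eqref{NN}
with $w'=0$ gives
\begin{equation}\label{nonlin}
\|Q_mN(w,t)\|_t\leq C(t)(1+t)^{-m/2}\|w(0)\|_0^2 .
\end{equation}

\emph{Asymptotics.} It remains to estimate $u(t)=e^{-tD}w(0)-w_0(t)$. We claim
that
\begin{equation}\label{lin}
\|Q_mu(p,t)\|\leq C\phi_m(t)\,\|w(p,0)\|,\qquad m=1,2 .
\end{equation}
For $|p|>1$ we have $w_0=0$, and the claim follows from Proposition 4.1. Let
$|p|\leq1$. By the definition of $v_0$ and by \eqref{kappa},
\[
Lv_0+iVT_0=0,\qquad \dot T_0+iPVv_0=\dot T_0+p^2\kappa T_0=0 .
\]
So the profile solves the linear equation up to a source in $E^\perp$:
\[
S:=\dot w_0+Dw_0=\dot v_0+iQVv_0,\qquad
\|S(p,s)\|\leq Cq^2e^{-cq^2s}\|w(p,0)\| .
\]
The initial value $u(0)=v(0)-v_0(0)$ is also in $E^\perp$, and
$\|u(p,0)\|\leq C\|w(p,0)\|$. Thus Proposition 4.2 applies to both terms of
\[
u(t)=e^{-tD}Qu(0)-\int_0^te^{-(t-s)D}QS(s)\,ds .
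\]
This proves \eqref{lin}, since for $m\leq2$
\[
\int_0^t\phi_m(t-s)\,q^2e^{-cq^2s}ds\leq C(q^{m+2}t+q^2)\,e^{-cq^2t/2}
\leq C\phi_m(t).
\]
By \eqref{weight} with $s=0$, the claim gives
$\|Q_mu(t)\|_t\leq C(1+t)^{-m/2}\|w(0)\|_0$. Add this to \eqref{nonlin}, and note
that $w-w_0=u+N(w,\cdot)$. The case $m=2$ is \eqref{vb}, and the case $m=1$ gives
\eqref{Tb} after applying $P$.
\eop

\head{Proof of Corollary 2.} Let $d=2$. The logarithm appears only in
\eqref{nonlin}. To improve that bound, write
$\CN(w)=\big(\CN(w)-\CN(T)\big)+\CN(T)$. Both terms lie in $E^\perp$.

Since $\|v_0(p,s)\|\leq C\phi_1(s)\|w(p,0)\|$, Theorem 1 and the bound on
$\|w\|_\CE$ give $\|v(s)\|_s\leq C(1+s)^{-1/2}\|w(0)\|_0$. By \eqref{Nlip}, the
first term has norm at most $C(1+s)^{-3/2}\|w(0)\|_0^2$. By \eqref{time} with
$\beta=3/2$, it contributes no logarithm.

The second term is even in $k$. If $f\in Q\CB$ is even, then $Ve^{-sL}f$ is odd
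and hence lies in $E^\perp$. We may then use Proposition 4.2 inside the integral
in \eqref{D1}. With \eqref{conv}, this gives
$\|Q_me^{-tD}f\|\leq C\phi_{m+1}(t)\|f\|$ for $|p|\leq1$. For $|p|>1$ the same
bound follows from Proposition 4.1. So the contribution of $\CN(T)$ to
$\|Q_mN(w,t)\|_t$ is at most
\[
C\|w(0)\|_0^2\int_0^t\frac{ds}{(1+t-s)^{(m+1)/2}(1+s)} .
\]
By \eqref{time} with $s$ and $t-s$ exchanged, the integral is at most
$C(1+t)^{-1}\log(1+t)$ for $m=1$ and $C(1+t)^{-1}$ for $m=2$. In both cases it is
$O((1+t)^{-m/2})$.
\eop

\begin{thebibliography}{99}

\bibitem{BHN} S. Bianchini, B. Hanouzet, R. Natalini, Asymptotic behavior of
smooth solutions for partially dissipative hyperbolic systems with a convex
entropy, Comm. Pure Appl. Math. {\bf 60} (2007), 1559--1622.

\bibitem{BDMMS} E. Bouin, J. Dolbeault, S. Mischler, C. Mouhot, C. Schmeiser,
Hypocoercivity without confinement, Pure Appl. Anal. {\bf 2} (2020), 203--232.

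\bibitem{BK} J. Bricmont, A. Kupiainen, Approach to equilibrium for the phonon
Boltzmann equation, Commun. Math. Phys. {\bf 281} (2008), 179--202;
arXiv:math-ph/0703014.

\bibitem{DMS} J. Dolbeault, C. Mouhot, C. Schmeiser, Hypocoercivity for linear
kinetic equations conserving mass, Trans. Amer. Math. Soc. {\bf 367} (2015),
3807--3828.

\bibitem{Du} R. Duan, Hypocoercivity of linear degenerately dissipative kinetic
equations, Nonlinearity {\bf 24} (2011), 2165--2189.

\bibitem{GLM} P. Germain, J. La, A. Menegaki, A review on the kinetic theory of
oscillator chains, arXiv:2606.01358.

\bibitem{G} Y. Guo, Decay and continuity of the Boltzmann equation in bounded
domains, Arch. Ration. Mech. Anal. {\bf 197} (2010), 713--809.

\bibitem{K} S. Kawashima, The Boltzmann equation and thirteen moments, Japan J.
Appl. Math. {\bf 7} (1990), 301--320.

\bibitem{KMN} S. Kawashima, A. Matsumura, T. Nishida, On the fluid-dynamical
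approximation to the Boltzmann equation at the level of the Navier--Stokes
equation, Commun. Math. Phys. {\bf 70} (1979), 97--124.

\bibitem{LMS} J. Lukkarinen, P. Mei, H. Spohn, Global well-posedness of the
spatially homogeneous Hubbard--Boltzmann equation, Comm. Pure Appl. Math.
{\bf 68} (2015), 758--807.

\bibitem{MX} A. Menegaki, H. Xiang, The inhomogeneous kinetic FPUT equation near
Rayleigh--Jeans equilibria, arXiv:2610.34636.

\bibitem{S1} H. Spohn, The phonon Boltzmann equation, properties and link to
weakly anharmonic lattice dynamics, J. Stat. Phys. {\bf 124} (2006), 1041--1104.

\bibitem{S2} H. Spohn, Collisional invariants for the phonon Boltzmann equation,
J. Stat. Phys. {\bf 124} (2006), 1131--1135.

\bibitem{U} S. Ukai, On the existence of global solutions of mixed problem for
non-linear Boltzmann equation, Proc. Japan Acad. {\bf 50} (1974), 179--184.

\end{thebibliography}

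\end{document}
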